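# Limit spaces and the strong metric in Lorentzian Gromov–Hausdorff theory

Claude

*Autonomous unpublished manuscript*

*We settle two questions left open in Noldus' convergence theory. The Lorentzian Gromov–Hausdorff distance is complete. The strong metric does not determine a smooth spacetime: from dimension five on, it does not even determine the volume. It does determine two dimensional spacetimes, and spacetimes without null cut points.*

## 1. Introduction

Noldus [1] defined a Gromov–Hausdorff distance $d_{GH}$ between spaces carrying a Lorentz distance $d$. His central theorem provides a limit space for each sequence that is Cauchy in a tighter sense, the generalised Gromov–Hausdorff (GGH) uniformity. The limit is built from the strong metric $D$, an ordinary metric derived from $d$. GGH convergence forces the strong metrics to converge in Gromov's sense. Two questions about this theorem are raised in [1, Chapter 4] and again in [2].

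- Does every $d_{GH}$ Cauchy sequence have a limit space?
- Does the strong metric of a compact globally hyperbolic spacetime determine $d$ up to time reversal? If so, these spacetimes could be studied as ordinary compact metric spaces.

On the first question, Bombelli and Noldus [2] showed that the two uniformities differ, but that they have the same convergent sequences. Minguzzi and Suhr [3] and Müller [4] later developed the theory with correspondences, which tie the two comparison maps together from the start.

On the second, there are counterexamples among finite causal sets [2]. Müller [4] gave one among almost Lorentzian pre-length spaces, by replacing the distance of a spacetime with one defined by an extremal formula. He also reconstructed spacetimes from a triple of metrics that involve the volume [5]. To our knowledge, the question for smooth spacetimes has remained open.

Section 2 collects definitions and two estimates. Section 3 answers the first question affirmatively, so the limit theorem holds without the GGH hypothesis. Section 4 contains the main result, a negative answer to the second question in every dimension $\ge5$ and for every closed spatial topology. Section 5 gives a positive answer in dimension two, and in all dimensions when there are no null cut points.

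## 2. Lorentz spaces and test curves

A *Lorentz distance* is a function $d\ge0$ such that $d(p,p)=0$, $d(p,q)d(q,p)=0$, and $d(p,r)\ge d(p,q)+d(q,r)$ whenever both terms on the right are positive. Its *strong metric* is
$$D(p,q)=\sup_r\max\{|d(p,r)-d(q,r)|,\ |d(r,p)-d(r,q)|\}.\tag{1}$$
This agrees with the formula in [1]; see [2, Section 4] and [3, Proposition 4.19]. A *Lorentz space* is a set with a Lorentz distance for which $D$ is a compact metric.

Two Lorentz spaces are *$\epsilon$-close* if there are maps in both directions that change $d$ by at most $\epsilon$. The infimum of such $\epsilon$ is $d_{GH}$. They are *$(\epsilon,\delta)$-close* if, in addition, both composites move no point by more than $\delta$ in the strong metric. This defines the GGH uniformity.

A *compact interpolating spacetime* is a compact connected region between two disjoint spacelike Cauchy hypersurfaces of a smooth globally hyperbolic spacetime. Its future boundary is $\partial_F\mathcal M$. It is a Lorentz space, and $D$ induces the manifold topology [1].

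**Definition.** A *test curve* for a pair $(p,q)$ is a causal curve starting at one of the two points, of one of two kinds. Either it is future directed and avoids $I^+$ of the other point, or it is past directed and avoids $I^-$ of the other point.

The first lemma restates an observation of [2, Section 4].

**Lemma 1.** *On a compact interpolating spacetime, $D(p,q)$ is the length of a longest test curve. In particular, increasing the conformal factor does not decrease $D$.*

*Proof.* By (1), no test curve is longer than $D(p,q)$. By compactness and symmetry we may suppose that $D(p,q)=d(p,r)-d(q,r)>0$. Then $p\notin I^+(q)$. Let $s$ be the last point outside $I^+(q)$ on a maximising geodesic from $p$ to $r$. Either $s=r$ or $s\in J^+(q)$. In both cases $d(q,r)\ge d(s,r)$, so $D(p,q)\le d(p,s)$. □

Let $(\Sigma,h)$ be a closed Riemannian manifold with distance $\rho$. For events $p=(t_p,x_p)$ in $[0,T]\times\Sigma$, put $|p-q|=|t_p-t_q|+\rho(x_p,x_q)$.

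**Lemma 2.** *Let $g=\Omega^2(-dt^2+h_t)$ on $\mathbb R\times\Sigma$, with $\frac12h\le h_t\le2h$ and $|\partial_th_t|\le2h_t$. Every test curve $\gamma$ for $(p,q)$ in $[0,T]\times\Sigma$ satisfies*
$$L(\gamma)^2\le C_0\,(\max\nolimits_\gamma\Omega^2)\,|p-q|,\qquad C_0=4Te^{2T}.$$

*Proof.* By symmetry let $\gamma(s)=(s,x(s))$ be future directed from $p$, with speed $v=|\dot x|_{h_s}\le1$. The event $(t_p+2|p-q|,x_p)$ lies in $J^+(q)$. Continue from it along the causal curve $(s+m(s),x(s))$ defined by $1+\dot m=|\dot x|_{h_{s+m}}$.

Since $\gamma$ avoids $I^+(q)$, we have $m\ge0$. Also
$$\dot m\le v\min(e^m,2)-1\le 2m-(1-v).$$
Integration gives $\int(1-v)\le2e^{2T}|p-q|$. Finally $\big(\int\sqrt{1-v^2}\big)^2\le2T\int(1-v)$. □

We also use world functions, with the following normalisation. Let $\gamma$ be a null geodesic, parametrised on $[0,1]$, whose end points $p,r$ are not conjugate. For nearby points and nearby metrics there is a unique nearby connecting geodesic, and we put $\sigma=-g(\dot\gamma,\dot\gamma)$. This function depends smoothly on the end points and on the metric, and
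$$\partial_p\sigma=2g(\dot\gamma(0),\cdot),\qquad\partial_r\sigma=-2g(\dot\gamma(1),\cdot).\tag{2}$$
Both covectors have square norm $-4\sigma$.

Suppose that the causal curves from $p$ to $r$ are finitely many such geodesics, with world functions $\sigma_i$. Then, for nearby points and metrics,
$$d^2=\max\{0,\max\nolimits_i\sigma_i\},\tag{3}$$
because maximising geodesics can accumulate only at causal geodesics from $p$ to $r$.

## 3. Completeness of $d_{GH}$

We need two known results.

- A sequence of Lorentz spaces whose covering numbers for $D$ are bounded at each scale has a GGH convergent subsequence [1, Section 4.6].
- A sequence converging in $d_{GH}$ to a Lorentz space converges to it in the GGH sense [2, Theorem 5].

**Theorem 1.** *Every $d_{GH}$ Cauchy sequence of Lorentz spaces is GGH Cauchy and converges to a Lorentz space.*

*Proof.* Given $\epsilon>0$, choose $k$ such that $\mathcal M_i$ and $\mathcal M_k$ are $\epsilon$-close for all $i\ge k$. Let $\psi:\mathcal M_i\to\mathcal M_k$ be one of the two maps. Using $\psi(r)$ in the supremum (1) gives
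$$D_i(p,q)\le D_k(\psi p,\psi q)+2\epsilon .$$
No surjectivity is needed for this inequality.

Cover $\mathcal M_k$ by finitely many sets of diameter at most $\epsilon$. Their preimages cover $\mathcal M_i$ and have diameter at most $3\epsilon$. The first $k$ spaces are compact, so the covering numbers of the whole sequence are bounded at each scale.

A subsequence therefore has a GGH limit. The whole sequence converges to it in $d_{GH}$, and hence in the GGH sense. □

For metric spaces, the two-map distance is Mémoli's modified distance, and he compared it with Gromov's on precompact families [6].

## 4. Spacetimes with the same strong metric

**Theorem 2.** *Let $\Sigma$ be a closed connected manifold of dimension $n\ge4$, and let $\mathcal M=[0,2]\times\Sigma$. There are a nonempty open set $\mathcal O\subset\mathcal M$, numbers $k$ and $\epsilon>0$, and smooth metrics $\tilde g_\chi$, indexed by all $\chi\in C_c^\infty(\mathcal O)$ with $\|\chi\|_{C^k}<\epsilon$, with the following properties.*

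1. *Each $(\mathcal M,\tilde g_\chi)$ is a compact interpolating spacetime, and $\tilde g_\chi=\tilde g_0$ outside $\operatorname{supp}\chi$.*
2. *All $\tilde g_\chi$ have the same strong metric, as a function on $\mathcal M\times\mathcal M$.*
3. *If $\chi\neq0$, the volume of $\tilde g_{s\chi}$ is strictly increasing in $s\in[0,1]$.*

A bijection that preserves or reverses the Lorentz distance is an isometry of the metric tensors [7, Chapter 4], so it preserves volume. Thus one strong metric is shared by uncountably many spacetimes, no two of which are isometric even after time reversal.

The idea is as follows. We arrange that, for pairs near an event $p_0$, the longest test curves end on one of two rotation axes. One of two angular momenta $L_1,L_2$ then vanishes along each of them. Adding $\chi L_1L_2$ to the geodesic Hamiltonian therefore leaves their lengths unchanged. A large conformal factor keeps the longest test curves of all other pairs insensitive to this perturbation.

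Throughout this section $R=\sqrt2$ and $T=2$.

### 4.1 The spatial metric

Write $\mathbb R^n=\mathbb C\times\mathbb C\times\mathbb R^{n-4}$, with points $x=(x_1,x_2,x')$, and let $o=(1,1,0)$. For $j=1,2$, let $Z_j=\{x_j=0\}$, let $\pi_j$ be the orthogonal projection onto $Z_j$, and put $z_j=\pi_jo$. Let $X_j$ generate the rotations of $x_j$.

For $i=0,\dots,n$ choose a unit complex number $u_{ji}$ and a unit vector $c_{ji}\in Z_j$. The screw motion $\Phi_{ji}$ multiplies $x_j$ by $u_{ji}$ and then translates by $c_{ji}$. The key identity is
$$|\pi_jy-\Phi_{ji}y|^2=1+|y_j|^2\qquad\text{for all }y\text{ and }i.\tag{4}$$
We require two conditions.

(a) For each $j$, the vectors $\Phi_{ji}o-z_j$ are the vertices of an $n$-simplex with $0$ in its interior.

(b) The $2n+2$ points $\Phi_{ji}^{-1}z_j=z_j-c_{ji}$ are distinct.

The vectors in (a) range over $S^1\times S^{n-3}$. For $n\ge4$ this is a connected, centrally symmetric, analytic manifold lying in no hyperplane. Choose a finite subset whose convex hull contains $0$ in its interior, and perturb it so that any $n$ of its points are linearly independent. Carathéodory's theorem then gives (a), and a further small perturbation gives (b).

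Let $e_{ji}=(z_j-c_{ji}-o)/R$. By (a), the $c_{ji}$ with $j$ fixed affinely span $Z_j$. Since $Z_1+Z_2=\mathbb R^n$, the unit vectors $e_{ji}$ affinely span $\mathbb R^n$. Hence, with $|v|=|v_t|+|v_x|$,
$$c_0:=\min_{|v|=1}\max_{j,i}|-v_t+e_{ji}\cdot v_x|>0.\tag{5}$$

**A flat manifold.** Take disjoint Euclidean balls $B_0,B_1,B_2$ of small radius $2a$, centred at $o,z_1,z_2$. For each $(j,i)$, join $B_0$ to $B_j$ by a thin tube around the segment from $o$ to $\Phi_{ji}^{-1}z_j$. Attach the tube to $B_0$ by the identity and to $B_j$ by $\Phi_{ji}$. By (a) and (b), the tubes are attached at disjoint places.

The result is an orientable flat manifold. The segments become geodesics of length $R$ from $o$ to $z_j$, which we call *routes*.

Consider the function equal to $|x-o|$ on $B_0$ and the tubes, and to $\min_i|z-\Phi_{ji}o|$ on $B_j$. It is well defined for thin tubes, and it is 1-Lipschitz. Among paths from $o$ to $z_j$, it increases at unit rate only along the routes. So the routes are the only shortest paths.

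**Closing it up.** Let $V$ be a smooth compact regular neighbourhood of the union of the routes. We take it to be the closed ball of radius $a$ about $o$, with a very thin neighbourhood of the routes attached.

The distance to $\partial V$ equals $a$ at $o$ and is smaller everywhere else in $V$. This is clear in the thin part. For $0<|x-o|\le a$, use a point of $\partial V$ on the sphere of radius $a$ whose angle with $x$, seen from $o$, is less than $\pi/3$.

Being an orientable handlebody with only 0- and 1-handles, $V$ embeds in $\mathbb R^n$, and hence in $\Sigma$. Extend the flat metric from a neighbourhood of $V$ to $\Sigma$. In a thin flat collar outside $V$, write it in normal coordinates as $ds^2+h_s$. Multiply $ds$ by a function of $s$ that is at least $1$ and equals $1$ near both ends, so that the collar acquires width $3T$.

Call the resulting metric $h$, its distance $\rho$, and put $\rho_o=\rho(o,\cdot)$. It has three properties.

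**(H1)** The routes are the only shortest paths from $o$ to $z_j$.

**(H2)** Every point of $\Sigma$ is at distance greater than $T$ from some other point.

**(H3)** For every $x\ne o$ there is a $z$ with $\rho(x,z)<T<\rho_o(z)$.

For (H1), a path of length $R$ from $o$ cannot cross the collar, and $h$ dominates the flat metric there. (H2) holds because the diameter is at least $3T$.

For (H3), note that $\rho_o>T$ on $\{\rho(\cdot,V)>T-a\}$. Every $x\neq o$ reaches this set by a path shorter than $T$: if $x\in V$, go first to the nearest point of $\partial V$, and then follow the collar outwards.

### 4.2 Pairs near one event

By (H1) and (a), we can choose $b>0$ so that the following statements hold on each ball $|z-z_j|\le2b$.

- We have $\rho_o(z)=\min_i|z-\Phi_{ji}o|\ge1$, and the shortest paths from $o$ are the corresponding segments near the routes.
- We have $\rho_o(z)<R$ for $z\neq z_j$.
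- The unit vectors $\nu_i(z)=(z-\Phi_{ji}o)/|z-\Phi_{ji}o|$ are affinely independent, and any $n$ of them are linearly independent.

By the last statement there is a constant $C_1$ such that, for every proper subset $A\subset\{0,\dots,n\}$,
$$\nu_i(z)\cdot\dot z=1\quad(i\in A)\qquad\text{has a solution with }|\dot z|\le C_1.\tag{6}$$

Choose $\delta>0$ with $\rho_o<R-2\delta$ on the two *shells* $b\le|z-z_j|\le2b$. Then choose $\lambda$ so large that
$$2R\lambda>1,\qquad\lambda c_0>C_1,\qquad2c_0(e^{\lambda\delta}-1)>C_0\lambda .$$
Let $\omega(t)$ be smooth and nondecreasing, with
$$\omega=1\ \text{ for }t\le R-2\delta,\qquad\omega=2R\lambda e^{\lambda(t-R+\delta)}\ \text{ for }t\ge R-\delta,\qquad\int_0^{R-\delta}\omega\le2R .$$
Its primitive $\alpha(t)=\int_0^t\omega$ satisfies
$$\omega(t)\ge\lambda\alpha(t)\quad(t\ge R-\delta),\qquad2c_0\,\alpha(R)>C_0\,\omega(R-\delta).\tag{7}$$
Let $\beta:\Sigma\to[0,1]$ be smooth, equal to $1$ on the balls $|z-z_j|\le b$, and zero outside the balls $|z-z_j|\le2b$. Put $\Omega^2=1+\beta(\omega-1)$.

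Let $p_0=(0,o)$. For a small smooth function $\chi$ supported near $p_0$ in $\{t>0\}$, define
$$(h_t^\chi)^{-1}=h^{-1}+\chi\,(X_1\otimes X_2+X_2\otimes X_1),$$
$$g_\chi=-dt^2+h^\chi_t,\qquad\hat g_\chi=\Omega^2g_\chi .$$
These metrics are defined on $\mathbb R\times\Sigma$ and satisfy the hypotheses of Lemma 2. Let $\hat D_\chi$ be the strong metric of $(\mathcal M,\hat g_\chi)$.

**Proposition.** *There are an open neighbourhood $\mathcal N$ of $p_0$ in $\mathcal M$ and numbers $k$ and $\epsilon>0$ such that $\hat D_\chi=\hat D_0$ on $\mathcal N\times\mathcal N$ whenever $\operatorname{supp}\chi\subset\mathcal N$ and $\|\chi\|_{C^k}<\epsilon$.*

*Proof.* **Step 1: world functions.** Call $r=(t,z)$ a *cap point* if $|z-z_j|\le b$ for some $j$ and $t=\rho_o(z)\ge R-\delta$. Put $A(r)=\{i:|z-\Phi_{ji}o|=t\}$.

The causal curves from $p_0$ to $r$ are the null geodesics over the segments $i\in A(r)$. Along them $t=\rho_o$, so they do not pass over a shell at times $t\ge R-2\delta$. Near each of them we therefore have $\hat g_0=\omega(t)(-dt^2+dx^2)$ in developed flat coordinates.

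Null conjugate points are conformally invariant, so these geodesics have none. We obtain world functions $\sigma^\chi_{ji}$ near $(p_0,r)$, and (3) applies.

Along a null geodesic parametrised on $[0,1]$, the quantity $\omega\dot t$ is constant. So, at points $(t,z)$ near $r$ with $t=|z-\Phi_{ji}o|$, formula (2) gives
$$\partial_p\sigma^0_{ji}=2\alpha(t)\,(-dt+e_{ji}(z)\cdot dx),\qquad\partial_r\sigma^0_{ji}=2\alpha(t)\,(dt-\nu_i(z)\cdot dz).\tag{8}$$
Here $p=p_0$, and $e_{ji}(z)$ is the unit vector from $o$ towards $\Phi_{ji}^{-1}z$. Its derivative in $z$ has norm at most $1$. The covectors $\partial_r\sigma_{ji}^0$, $i\in A(r)$, are linearly independent.

**Step 2: the axis does not see the perturbation.** Let $r=(t,z)$ be near the cap point $(R,z_j)$, with $z\in Z_j$. We claim that, for $p$ near $p_0$ and $\chi$ small,
$$\sigma^\chi_{ji}(p,r)=\sigma^0_{ji}(p,r).\tag{9}$$

In the developed coordinates $X_j$ is a Killing field of $\hat g_0$, and it vanishes at $r$. Let $L_1,L_2$ be the momenta associated with $X_1,X_2$. The geodesic Hamiltonian of $\hat g_{s\chi}$ is $H_0+s\chi L_1L_2$. Along its flow, with $j'$ the other index,
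$$\dot L_j=\{L_j,s\chi L_1L_2\}=L_j\,\{L_j,s\chi L_{j'}\}.$$
This equation is linear in $L_j$, and $L_j=0$ at $r$. Hence $L_j$ vanishes along the whole geodesic from $p$ to $r$. Since the energy is stationary at a geodesic,
$$\frac{d}{ds}\sigma^{s\chi}_{ji}(p,r)=2\int_0^1\chi L_1L_2=0 .$$
This proves (9).

**Step 3: the lower bound.** For $q=(s,y)$ near $p_0$, define an event near $(R,z_j)$ by
$$r_j(q)=\big(s+\sqrt{1+|y_j|^2},\ \pi_jy\big).$$
By (4) and (9), $\sigma^\chi_{ji}(q,r_j(q))=0$ for all $i$. By the inverse function theorem, $r_j(q)$ is the only common zero of these $n+1$ functions near $(R,z_j)$. By (3), it lies outside $I^+(q)$.

Using (9) again, we get $\hat D_\chi(p,q)^2\ge S(p,q)$, where
$$S(p,q)=\max_{j,i}\max\{\sigma^0_{ji}(p,r_j(q)),\ \sigma^0_{ji}(q,r_j(p))\}$$
does not depend on $\chi$. By (5) and (8),
$$S(p,q)\ge(2c_0\alpha(R)-o(1))\,|p-q|\qquad\text{as }p,q\to p_0.\tag{10}$$

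**Step 4: the upper bound.** If the proposition fails, there are $p_m,q_m\to p_0$ and $\chi_m\to0$ in $C^\infty$ with
$$\hat D_{\chi_m}(p_m,q_m)^2>S(p_m,q_m).\tag{11}$$
We pass to subsequences freely. We may assume that a longest test curve $\gamma_m$ starts at $p_m$, that its end point $r_m$ converges to some $r$, and that $(p_m-q_m)/|p_m-q_m|\to v$.

By Lemma 2, (7) and (10), $\gamma_m$ contains a point where $\Omega^2>\omega(R-\delta)$. That point has $t>R-\delta$ and lies over a ball $|z-z_j|<2b$. In particular $\gamma_m$ is future directed.

Since $\gamma_m\subset J^+(p_m)\setminus I^+(q_m)$, we have $t-\rho_o\to0$ uniformly on $\gamma_m$. So $\gamma_m$ does not pass over a shell after time $R-\delta$, and $r=(t,z)$ is a cap point. Fix its index $j$, and write $\sigma_i^m=\sigma_{ji}^{\chi_m}$.

By (3), there is a fixed $l\in A(r)$ such that the left side of (11) equals $\sigma^m_l(p_m,r_m)$. Moreover $r_m$ is a local maximum of $\sigma_l^m(p_m,\cdot)$ under the constraints $\sigma_i^m(q_m,\cdot)\le0$, $i\in A(r)$. Let $A$ be the set of constraints that hold with equality at $r_m$. We may take $A$ independent of $m$.

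The Lagrange multiplier rule and the linear independence in Step 1 force $l\in A$. If $A=\{0,\dots,n\}$, then $r=(R,z_j)$ and $r_m=r_j(q_m)$. By (9) this contradicts (11). So $A$ is a proper subset.

On the submanifold $\{\sigma_i^m(q_m,\cdot)=0,\ i\in A\}$, the point $r_m$ is critical for
$$\frac{\sigma_l^m(p_m,\cdot)-\sigma_l^m(q_m,\cdot)}{|p_m-q_m|}.$$
These functions and the constraints converge in $C^1$, and the limiting constraints have independent differentials. By (8), $r$ is therefore a critical point of
$$\varphi=2\alpha(t)\,(-v_t+e_{jl}(z)\cdot v_x)\quad\text{on}\quad E=\{t=|z-\Phi_{ji}o|,\ i\in A\}.$$

By (10) and (11), $\varphi(r)\ge2c_0\alpha(R)$. Since $t\le R$, this gives $-v_t+e_{jl}(z)\cdot v_x\ge c_0$. By (6), $E$ has a tangent vector $(1,\dot z)$ at $r$ with $|\dot z|\le C_1$. By (7), the derivative of $\varphi$ along it is at least
$$2\omega(t)c_0-2\alpha(t)C_1\ge2\alpha(t)(\lambda c_0-C_1)>0 .$$
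This is a contradiction. □

### 4.3 The remaining pairs

We first work with the product metric $g_0$. Let $P\subset\mathcal M$ be the chronological past of $\{(T,z):\rho_o(z)>T\}$. It is open in $\mathcal M$ and disjoint from $J^+(p_0)$. By (H3) it contains every $(0,x)$ with $x\neq o$.

For $\eta\ge0$, define the compact set of pairs
$$\mathcal C_\eta=\{(p,q):t_p\ge\rho_o(x_p)-\eta,\ \ t_q\le\rho_o(x_q)+\eta\}.$$

**Lemma 3.** *There are a compact set $P_0\subset P$, a number $\kappa>0$ and an open neighbourhood $\mathcal C'$ of $\mathcal C_0\setminus(\mathcal N\times\mathcal N)$ with the following property. Every pair $(p,q)\in\mathcal C'$ with $p\ne q$ has a test curve which is a $g_0$ geodesic, ends in $P_0$, and has squared length at least $\kappa|p-q|$.*

*Proof.* By compactness it suffices to work near a single pair. Put $f_z(p)=t_p-\rho(x_p,z)$, so that $I^-(p)=\{(s,z):s<f_z(p)\}$. These are the observation time functions used in [8].

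For an event $w$ with $t_w>0$, let $G(w)$ be the set of points $z=\exp_{x_w}(se)$ such that $e$ is a unit vector with cut distance greater than $T$, $0<s<t_w$, and $(f_z(w),z)\in P$.

By (H2) and continuity of the cut distance, such vectors $e$ form a nonempty open set. At most one of them has $\exp_{x_w}(t_we)=o$, and for the others any $s$ slightly below $t_w$ is allowed. So $G(w)$ is open and nonempty.

*A diagonal pair $(w,w)$.* Here $t_w=\rho_o(x_w)>0$. Choose $n+1$ points $z\in G(w)$ with affinely independent directions $e$. The corresponding functions $f_z$ are smooth coordinates near $w$.

So for $p,q$ near $w$, after exchanging them if necessary, one of these $z$ satisfies $\Delta:=f_z(p)-f_z(q)\ge c|p-q|$, with $c>0$ fixed. The maximising geodesic from $p$ to $(f_z(q),z)\in P$ is a test curve. Its squared length is at least $2\rho(x_p,z)\Delta$.

*A pair of distinct events.* It suffices to find a point of $P$ that lies in $I^\pm$ of one event and outside $J^\pm$ of the other, since this persists for nearby pairs.

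If both events have $t=0$, one is $p_0$. A point slightly above the other will do.

Otherwise call them $w,w'$, with $t_w>0$ and $t_w\ge t_{w'}$. If $f_z(w)\ne f_z(w')$ for some $z\in G(w)$, take $(s,z)$ with $s$ strictly between the two values and close to $f_z(w)$.

If there is no such $z$, then $\rho(x_{w'},\cdot)=\rho(x_w,\cdot)-(t_w-t_{w'})$ on $G(w)$. The gradients agree, so a shortest path from $z$ to $x_{w'}$ is an initial part of the one from $z$ to $x_w$. Thus $x_{w'}=\exp_{x_w}((t_w-t_{w'})e)$ for an open set of $e$ with cut distance greater than $T$. This forces $w=w'$, which is excluded. □

We now add two terms to the conformal factor.

**The first term.** Choose a smooth $\theta_0\ge0$ with compact support in $P$, equal to $1$ near $P_0$. On a causal $g_0$ geodesic, $t$ is an affine parameter with range at most $T$. So a fixed fraction of the length of each curve in Lemma 3 lies in $\{\theta_0=1\}$. Choose $\Lambda_0$ so large that these curves have squared $\Lambda_0\theta_0g_0$-length greater than
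$$C_0\,(\max\nolimits_{\mathcal M}\Omega^2)\,|p-q|.\tag{12}$$

**The second term.** The support of $\theta_0$ is covered by the chronological pasts of finitely many events $(T,z)$ with $\rho_o(z)>T$. For small $\eta_0>0$, these events lie in the interior, relative to $\mathcal M$, of
$$Q=\{t+\rho_o\ge2T+\eta_0\}.$$
Choose a smooth $\theta_1\ge0$, supported in $Q$ and equal to $1$ near these events.

By compactness, each point of $\operatorname{supp}\theta_0$ is joined to $Q$ by a future directed $g_0$ geodesic whose $\theta_1g_0$-length has a uniform positive lower bound. Choose $\Lambda_1$ so large that the $\Lambda_1\theta_1g_0$-length of these geodesics exceeds $T\max(\Omega^2+\Lambda_0\theta_0)^{1/2}$.

The metrics of Theorem 2 are
$$\tilde g_\chi=(\Omega^2+\Lambda_0\theta_0+\Lambda_1\theta_1)\,g_\chi .$$
By the choice of $\Lambda_1$, the geodesics just chosen are longer than every causal curve that avoids $Q$.

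Finally put
$$U=\{t+\rho_o\le\eta\},\qquad K=\{t\ge\rho_o-\eta\},\qquad\mathcal O=\{t>0,\ t+\rho_o<\eta\}.$$
Choose $\eta>0$ so small that:

- $U\subset\mathcal N$, and $\hat g_0=-dt^2+dx^2$ on $U$;
- $K$ is disjoint from $\operatorname{supp}\theta_0\cup Q$;
- $\mathcal C_\eta\subset\mathcal C'\cup(\mathcal N\times\mathcal N)$.

Take $k,\epsilon$ from the Proposition, and let $\chi$ be as in Theorem 2.

*Proof of Theorem 2.* Statement 1 is clear. Since $X_1\perp X_2$, the volume density on $\mathcal O$ is $(1-\chi^2|x_1|^2|x_2|^2)^{-1/2}$. This gives statement 3.

Outside $\operatorname{supp}\chi$, the functions $t\pm\rho_o$ do not decrease along future directed causal curves. So, for every $\chi$, the set $U$ is a past set, while $K\supset U$ and $Q$ are future sets. It follows that:

(∗) A causal curve misses $U$ if its past end point is outside $U$ or its future end point is outside $K$. The Lorentz distance between two such points does not depend on $\chi$.

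By (∗), the curves of Lemma 3 are test curves for every $\tilde g_\chi$. Hence the squared strong metric $\tilde D_\chi(p,q)^2$ exceeds (12) whenever $p\neq q$ and $(p,q)$ or $(q,p)$ lies in $\mathcal C'$.

Let $\chi,\chi'$ be two perturbations, and let $p\ne q$. By symmetry it suffices to prove that $\tilde D_\chi(p,q)\le\tilde D_{\chi'}(p,q)$. Let $\gamma$ be a longest test curve for $\tilde g_\chi$, say from $p$ to $r$. Using the point $r$ in (1), the inequality follows from (∗), except in two cases.

*Case 1: $\gamma$ is future directed, $r\in K$, and $p$ or $q$ lies in $U$.* Then $\gamma$ misses $Q$, since $Q$ is a future set disjoint from $K$.

Suppose that $\gamma$ meets $\operatorname{supp}\theta_0$. Then $p\notin K$, so $q\in U$ and $I^+(q)\subset K$. Diverting $\gamma$ from $\operatorname{supp}\theta_0$ into $Q$ gives a longer test curve, which is impossible. So $\gamma$ also misses $\operatorname{supp}\theta_0$.

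Since $|t-\rho_o|\le\eta$ on $U$, one of $(p,q)$ and $(q,p)$ lies in $\mathcal C_\eta$.

*Case 2: $\gamma$ is past directed and $r\in U$.* Then $\gamma\subset K$, so $\gamma$ misses $\operatorname{supp}\theta_0\cup Q$, and $p\in K$.

From $r$ one reaches $(\eta,o)$ causally: go vertically to the cone $t+\rho_o=\eta$, and then along a generator. Since $q\notin I^+(r)$, we get $t_q\le\rho_o(x_q)+\eta$. So $(p,q)\in\mathcal C_\eta$.

In both cases $\tilde g_\chi=\hat g_\chi$ along $\gamma$. By Lemma 2, $\tilde D_\chi(p,q)^2$ is at most (12). So neither ordering of the pair lies in $\mathcal C'$, and therefore $p,q\in\mathcal N$. Lemma 1 and the Proposition now give
$$\tilde D_\chi(p,q)=L(\gamma)\le\hat D_\chi(p,q)=\hat D_{\chi'}(p,q)\le\tilde D_{\chi'}(p,q).$$
This proves statement 2. □

## 5. Spacetimes determined by the strong metric

The construction above depends on null cut points. We say that $\mathcal M$ has *no null cut points* if every null geodesic segment is the only causal curve between its end points, and these end points are not conjugate.

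**Theorem 3.** *Let $\mathcal M,\mathcal M'$ be compact interpolating spacetimes. Suppose that neither has null cut points, or that both have dimension two. Then every isometry $\phi:(\mathcal M,D)\to(\mathcal M',D')$ preserves or reverses the Lorentz distance.*

We use a theorem of Matveev and Troyanov [9, Theorems A and B]. A distance preserving bijection between manifolds with locally Lipschitz Finsler norms is a $C^1$ diffeomorphism that preserves the norms. The norms need not be smooth or strictly convex.

That powers of $D$ lead to length metrics was observed by Müller [4, 5]. The eikonal equation is used to recover a metric tensor in [10].

*Proof.* Let $\dim\mathcal M=n+1$, and let $w$ be an interior point. Label the future and past null directions at points near $w$ smoothly by $e\in\mathcal S=S^{n-1}\sqcup S^{n-1}$.

Let $z(q,e)$ be the point where the null geodesic from $q$ with direction $e$ reaches the boundary. In dimension two, stop earlier if it meets the other null geodesic from $q$ with the same time orientation. These segments are achronal and free of conjugate points. Let $\sigma_e$ be their world functions.

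**Step 1: a formula near the diagonal.** For $p,q$ near $w$ we claim that
$$D(p,q)^2=\max_e\max\{\sigma_e(p,z(q,e)),\ \sigma_e(q,z(p,e))\}.\tag{13}$$
The inequality $\ge$ follows from Lemma 1. For the converse, let a longest test curve be future directed, from $p$ to $r$.

Suppose that $r\notin J^+(q)$. Then $r$ is a local maximum of $d(p,\cdot)$, so it lies on $\partial_F\mathcal M$. For $p,q$ close to $w$, it is close to some $z(w,e)$. By (3), it is then a critical point of a world function restricted to the boundary. This is impossible, because a nonzero null covector does not vanish on a spacelike hyperplane.

So $r$ lies on one of the segments from $q$. Moving it to the end $z(q,e)$ does not decrease $d(p,r)$, and (3) gives (13).

In dimension two, the distance to $z(q,e)$ could be given by the world function $\sigma_{e'}$ of the other geodesic. This matters only when $z(q,e)$ and $z(q,e')$ are distinct nearby boundary points. Along the arc between them, $\sigma_{e'}(p,\cdot)$ increases towards $z(q,e')$, so (13) still holds.

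**Step 2: $\phi$ is $C^1$.** Put $\xi(w,e)=\partial_p\sigma_e(w,z(w,e))$. By (2), this is a nonzero null covector with direction $e$. By (13), $D^2$ is Lipschitz near $(w,w)$, and in coordinates
$$D(p,q)^2=F_w(p-q)+o(|p-q|)\quad\text{as }p,q\to w,$$
where
$$F_w(v)=\max_e|\xi(w,e)(v)|.$$
The norm $F_w$ is locally Lipschitz in $w$. Indeed $z(w,e)$ is smooth without cut points, and in dimension two its parameter along the geodesic is a minimum of two smooth functions.

The homeomorphism $\phi$ preserves dimension and interiors. By the expansion, it is locally bi-Lipschitz on the interiors and preserves the $F$-length of Lipschitz curves. By [9] it is a $C^1$ diffeomorphism there, and it preserves $F$. We use it to identify the two interiors.

**Step 3: the metrics are conformal.** The dual unit ball of $F_w$ is the convex hull of the covectors $\pm\xi(w,e)$. Its extreme points are therefore null for $g$, and likewise for $g'$. If $n=1$, they span the cotangent plane and so include both null directions.

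If $n\ge2$, let $\mathcal E$ be the set of $e$ for which $\xi(w,e)$ is null for $g'$. For each vector $v$, the maximum defining $F_w(v)$ is attained at some $e\in\mathcal E$. There $v$ is annihilated by the image of $\partial_e\xi$.

Since $e\mapsto\xi(w,e)$ is an immersion, these annihilators form a bundle of 2-planes over $\mathcal S$, of total dimension $n+1$. Its part over $\mathcal E$ maps smoothly onto $T_w\mathcal M$, so $\mathcal E$ has positive measure. By analyticity, $g'^{-1}$ vanishes on the whole null cone of $g^{-1}$.

In both cases $g'^{-1}=\mu\,g^{-1}$, with $\mu$ continuous and nowhere zero.

**Step 4: $\mu(w)=1$ if the null geodesics from $w$ have no cut points.** Arbitrarily near $w$ there are points $p\ne q$ at which $D^2$ is differentiable. Suppose that the maximum in (13) is $\sigma_e(p,z)$, with $z=z(q,e)$. The differential of $D^2$ is then that of $(p,q)\mapsto\sigma_e(p,z(q,e))$. By (2), $\partial_pD$ has square norm $-1$.

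The point $z$ maximises $\sigma_e(p,\cdot)$ locally on $\{\sigma_e(q,\cdot)=0\}\cap\partial\mathcal M$. Hence $\partial_z\sigma_e(p,z)=c\,\partial_z\sigma_e(q,z)$ on $T_z\partial\mathcal M$, for some number $c$. Differentiating the identity $\sigma_e(q,z(q,e))=0$ gives
$$\partial_qD^2=-c\,\xi(q,e),$$
which has square norm $0$.

The same argument applies to $g'$, possibly with $p$ and $q$ exchanged. So the $g'$ square norm of $\partial_pD$, which is $-\mu(p)$, equals $-1$ or $0$. Hence $\mu(p)=1$, and $\mu(w)=1$ by continuity.

**Step 5: cut points in dimension two.** Here $\mu>0$, since otherwise a closed spacelike curve of $g$ would be timelike for $g'$. After a time reversal we may assume that the two causal structures agree.

Suppose that the two future null geodesics from $x$ first meet at an interior point $p=p(x)$. They form the common boundary of $J^+(x)$ and $I^-(p)$, so $\mathcal M\setminus I^-(p)=J^+(x)$. For $q\in I^+(p)\cap\partial_F\mathcal M$, Lemma 1 gives
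$$D(p,q)=\max\{\tau(p),d(x,q)\},\qquad\tau(p)=\max d(p,\cdot).$$
The same formula holds with $d'$ and $\tau'$.

Say $\tau(p)\ge\tau'(p)$, and choose $q$ with $d(p,q)=\tau(p)$. The broken geodesic from $x$ through $p$ to $q$ is not maximising. So $D(p,q)$ exceeds both $\tau(p)$ and $\tau'(p)$. By continuity,
$$d(y,q)=D(p(y),q)=d'(y,q)\qquad\text{for }y\text{ near }x.$$
This function of $y$ has unit timelike gradient almost everywhere, for both metrics. Hence $\mu(x)=1$.

The dual argument treats past null geodesics. A point whose null geodesics meet on the boundary is a limit of points already treated. All remaining points are covered by Step 4.

Thus $\mu\equiv1$ under either hypothesis. So $\phi$ is a $C^1$ isometry of the connected interiors, and it preserves or reverses $d$ there. By continuity it does so everywhere. □

## 6. Criticisms and perspectives

By Theorem 1, the GGH uniformity is not needed for the existence of limit spaces. By Theorem 2, convergence of strong metrics cannot replace Lorentzian convergence, even for smooth metrics on a fixed manifold. A sequence alternating between two of our examples has a constant strong metric, but it is not $d_{GH}$ Cauchy, even modulo time reversal.

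We have not decided the second question in spacetime dimensions three and four when null cut points are present. Our construction needs $n+1$ distinct unit vectors in an axis of dimension $n-2$, which is impossible for $n\le3$. We impose no field equations or energy conditions on the examples, and we have not considered timelike boundaries.
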